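\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\sM}{\mathcal M}
\newcommand{\sX}{\mathcal X}
\newcommand{\sN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Solvable covers of algebraic curves]{The topological types of solvable and metacyclic covers of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese, L\"onne and Perroni attached a homological invariant to an action of a finite group $G$ on a curve $C$, and showed that it determines the topological type when $G$ is dihedral. We prove that, for every solvable $G$ and arbitrary ramification, a value of the invariant belongs to exactly one topological type as soon as the genus $g'$ of $C/G$ exceeds the least genus in which that value occurs. For groups with $r$ generators this gives a complete classification for $g'\ge r+1$, a bound which is optimal for each $r\ge2$. For metacyclic groups the invariant is complete for all $g'\ge1$, but not for $g'=0$.
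\end{abstract}

\maketitle

\section{Introduction}

Let $M_g(G)\subset M_g$ be the locus of curves of genus $g>1$ on which a finite group $G$ acts effectively. It is a union of irreducible closed sets, one for each topological type of action. To find its components one must therefore classify the topological types. If $C'=C/G$ has genus $g'$ and there are $d$ branch points, these are the orbits of $\Aut(G)$ and of the mapping class group on the set $HS(G;g',d)$ of Hurwitz generating systems.

Catanese, L\"onne and Perroni \cite{CLP15} associate to such a system $v$ a class $\e(v)$, which combines the conjugacy classes of the local monodromies with an invariant of Schur type. Taken modulo $\Aut(G)$, it gives an invariant $\hat\e$ of the topological type. Their main theorem says that $\hat\e$ is injective for $G=D_n$, and describes its image; the case $g'=0$ rests on \cite{CLP11}.

Other known results are of two kinds. Some concern special groups. Edmonds treated abelian groups and free actions of split metacyclic groups \cite{Ed}, and Weigl studied ramified actions of certain split metacyclic groups \cite{We}. Catanese \cite[after Theorem 206]{Ca} asks for which groups $\hat\e$ is complete, and suggests metacyclic and metabelian groups as candidates. The other results hold for every $G$, provided that $g'$ is large enough in terms of $G$. They are due to Livingston \cite{Li} and to Dunfield and Thurston \cite{DT} for free actions, and to Catanese, L\"onne and Perroni \cite{CLP16} in general; see also \cite{Sa}.

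We prove the following, for any number of branch points.
\begin{itemize}
\item \emph{Let $G$ be solvable. A value of $\e$ which occurs in genus $g'-1$ belongs to exactly one mapping class group orbit in genus $g'$.} Thus, in every genus, two systems with the same invariant become equivalent when a single trivial handle is added (Theorem \ref{main} (i)).
\item \emph{If $G$ is solvable with $r$ generators, every admissible value occurs in genus $r$. Hence $\hat\e$ is a bijection onto the admissible values, modulo $\Aut(G)$, for $g'\ge r+1$} (Theorem \ref{main} (ii), (iii)). This is the analogue for curves of Dunwoody's theorem on Nielsen equivalence \cite{Du}.
\item \emph{If $G$ is metacyclic, split or not, $\hat\e$ is injective for every $g'\ge1$} (Theorem \ref{meta}).
\end{itemize}
None of these ranges can be enlarged. For each $r\ge2$, injectivity fails in genus $r$ for some metabelian groups with $r$ generators, and it fails in genus $0$ for some split metacyclic groups. So the answer to Catanese's question is positive for metacyclic groups exactly in positive genus, and negative for metabelian groups. The uniqueness above the minimal genus also fails for some simple groups. We do not know whether one trivial handle suffices for every finite group.

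The proof descends along a chief series of $G$. Two systems which agree modulo a normal subgroup $K$ have a relative invariant, defined through the relative central extensions of Loday \cite{Lod}. When it vanishes, one handle is enough to make the systems agree modulo the next term of the series, again with vanishing relative invariant. The moves we use are handle slides, of the kind used in \cite{Loo,GLLM} to study the action of mapping classes on the homology of covers.

Section 2 fixes the notation and Section 3 introduces the relative invariant. The descent is carried out in Section 4. Sections 5 and 6 treat solvable and metacyclic groups. Appendix A describes the mapping classes we need, and Appendix B contains the counterexamples.

\section{$G$-covers and their markings}

We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$. The set $HS(G;g',d)$ consists of the tuples $v=(c_1,\dots,c_d;a_1,b_1,\dots,a_{g'},b_{g'})$ which generate $G$ and satisfy $c_i\ne1$ and $\prod c_i\prod[a_j,b_j]=1$. We write $v\sim v'$ if $v,v'$ differ by an orientation-preserving diffeomorphism of $C'$ which fixes the base point and permutes the branch points. The (unmarked) topological types are the classes for $\sim$, taken modulo $\Aut(G)$.

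\medskip\noindent{\bf The invariant.}
Let $F_G$ be free on symbols $\hat x$, $x\in G$. Let $R_G=\ker(F_G\to G)$ and $\widetilde G=F_G/[F_G,R_G]$. For a union $\Gamma$ of non-trivial conjugacy classes, $G_\Gamma$ is the quotient of $\widetilde G$ by the relations $\hat b^{-1}\hat a\hat b=\widehat{b^{-1}ab}$, for $a\in\Gamma$, $b\in G$. It is a central extension of $G$. Its kernel is denoted by $K_\Gamma$, and $H_{2,\Gamma}(G)=K_\Gamma\cap[G_\Gamma,G_\Gamma]$. If $\Gamma$ is the union of the classes of the $c_i$, then
\[
\e(v)=\prod\hat c_i\prod[\hat a_j,\hat b_j]\in K_\Gamma .
\]
By \cite[Section 3]{CLP15}, $\e$ is constant on the classes for $\sim$ and is $\Aut(G)$-equivariant. Its image in $G_\Gamma^{ab}$ records the Nielsen function, that is, the number of $c_i$ in each conjugacy class. The induced map on topological types is $\hat\e$.

\begin{defin}
An element $e\in K_\Gamma$ is \emph{admissible of degree $d$} if its image in $G_\Gamma^{ab}$ is that of $\hat c_1\cdots\hat c_d$, for some $c_i\in\Gamma$ meeting every class of $\Gamma$. We let $g_{\min}(e)$ be the least $g'$ such that $e\in\e(HS(G;g',d))$.
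\end{defin}

All values of $\e$ are admissible. The admissible elements with a given Nielsen function, if there are any, form a coset of $H_{2,\Gamma}(G)$. Adding a trivial handle, $v\mapsto v^+=(v,1,1)$, does not change $\e$.

\medskip\noindent{\bf Markings.}
Let $\pi$ be free on $\gamma_1,\dots,\gamma_d,\alpha_1,\beta_1,\dots,\alpha_{g'},\beta_{g'}$, and put
\[
w=\prod\gamma_i\prod[\alpha_j,\beta_j],\qquad \Pi=\pi*\langle u_1,\dots,u_d\rangle,\qquad z_i=u_i^{-1}\gamma_iu_i .
\]
Then $\Pi$ is free on the $z_i$ together with $\sX=\{u_i,\alpha_j,\beta_j\}$. Let $\sM$ be the group of automorphisms of $\Pi$ which fix $w$ and the $z_i$, and preserve $\pi$ and the cosets $\pi u_i$. By the Dehn--Nielsen--Baer theorem, $\sM$ is the mapping class group of a surface of genus $g'$ with $d+1$ boundary circles; the $u_i$ are paths joining them. It is generated by Dehn twists \cite{FM}.

A \emph{marking} in a group $G$ is a homomorphism $\phi\colon\Pi\to G$. It is \emph{generating} if $\phi(\pi)=G$. The markings $\phi f$, $f\in\sM$, are called \emph{equivalent} to $\phi$. A Hurwitz generating system is the restriction to $\pi$ of a marking, and equivalent markings restrict to equivalent systems. For a normal subgroup $K$, the notation $\phi\equiv\psi\bmod K$ means that $\phi,\psi$ are congruent modulo $K$ \emph{and agree on the $z_i$}.

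When $g'\ge1$ we call the last handle $(\alpha,\beta)$, and write $\delta=[\alpha,\beta]$ and $w=w_0\delta$. Omitting this handle gives $\pi_0,\Pi_0,\sX_0$. A marking is written $(\phi_0;a,b)$, where $\phi_0=\phi|_{\Pi_0}$, $a=\phi(\alpha)$, $b=\phi(\beta)$.

\begin{lemma}\label{fox}
There is a basis $(D_x)_{x\in\sX}$ of the augmentation ideal of $\ZZ\pi$, as a right module, with the following property. Let $\theta$ be a marking in a group with an abelian normal subgroup $V$. If each $\theta(x)$, $x\in\sX$, is multiplied on the left by $v_x\in V$, and the $\theta(z_i)$ are kept, then $\theta(w)$ is multiplied on the left by $\sum D_xv_x$.
\end{lemma}
\begin{proof}
Let $y$ be the part of $w$ preceding the factor which involves $x$. For $x=u_i,\alpha_j,\beta_j$ one finds, respectively,
\[
D_x=y(1-\gamma_i),\qquad y(1-{}^{\alpha_j\beta_j}\beta_j),\qquad y(1-{}^{\alpha_j\beta_j}\alpha_j^{-1})\alpha_j .
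\]
So $D_x\in(1-y_x)\pi$, where the $y_x$ generate $\pi$, and hence form a free basis.
\end{proof}

\section{The relative invariant}

\begin{defin}
Let $K\unlhd G$. A \emph{$K$-extension} is a group $\widetilde K$ with a $G$-action and an equivariant epimorphism $\partial\colon\widetilde K\to K$, such that ${}^{\partial c}c'=cc'c^{-1}$ and $G$ acts trivially on $\ker\partial$.

Let $\phi\equiv\psi\bmod K$. As $\Pi$ is free, there is a map $\kappa\colon\Pi\to\widetilde K$ with
\[
\kappa(xy)=\kappa(x)\cdot{}^{\psi(x)}\kappa(y),\qquad\kappa(z_i)=1,\qquad\phi(x)=\partial\kappa(x)\,\psi(x).
\]
We call it a cocycle, and put $\Delta(\phi,\psi)=\kappa(w)$. We write $\phi\approx_K\psi$ if $\Delta(\phi,\psi)=1$ for all $K$-extensions.
\end{defin}

Two choices of $\kappa$ differ by a homomorphism to the central subgroup $\ker\partial$. It kills the $z_i$, hence $w$, so $\Delta$ is well defined. Multiplying cocycles, or composing them with $f\in\sM$, we get
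\begin{equation}\label{add}
\Delta(\phi,\psi')=\Delta(\phi,\psi)\Delta(\psi,\psi'),\qquad\Delta(\phi f,\psi f)=\Delta(\phi,\psi).
\end{equation}
So $\approx_K$ is an equivalence relation, compatible with $\sM$, and $\approx_1$ is equality. A cocycle supported on only one of $\alpha,\beta$ shows that
\begin{equation}\label{triv}
(\psi_0;m,1)\approx_K(\psi_0;1,1)\approx_K(\psi_0;1,m)\qquad(m\in K).
\end{equation}

Let $H$ be free, let $\rho\colon H\to G$ be onto with kernel $R$, and let $N\unlhd H$ map onto $K$. Then $N/[R,N][H,R\cap N]$ is a $K$-extension. Suppose that $N$ is the normal closure of part of a basis of $H$. Lifting the basis to $\widetilde K\rtimes G$, we see that this extension maps to any other $\widetilde K$. So $\approx_K$ can be tested on one extension, which we call \emph{versal}.

The $G$-extensions are the central extensions of $G$. For them $\Delta(\phi,\psi)=\tilde\phi(w)\tilde\psi(w)^{-1}$, where $\tilde\phi,\tilde\psi$ are lifts agreeing on the $z_i$. In particular $\phi f\approx_G\phi$ for all $f\in\sM$, and the relation $\approx_G$ passes to quotients of $G$.

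\begin{lemma}\label{start}
Let $v,v'\in HS(G;g',d)$ satisfy $\e(v)=\e(v')$. After braid moves on $v$, the two systems extend to markings $\phi\approx_G\psi$.
\end{lemma}
\begin{proof}
The Nielsen functions agree, so we may assume that $c_i$ is conjugate to $c_i'$. Choose markings with $\phi(z_i)=\psi(z_i)=c_i'$. It suffices to make $\Delta$ vanish in $\widetilde G$, which maps to every central extension of $G$.

Let $T\subset\widetilde G$ be the central subgroup generated by the $[\hat h,\hat c]$ with $c\in\Gamma$, $h\in C_G(c)$. A conjugacy class of $\widetilde G/T$ lying over a class in $\Gamma$ maps bijectively onto it. Choosing one over each class in $\Gamma$, we obtain a homomorphism $G_\Gamma\to\widetilde G/T$ over $G$. Therefore $\Delta(\phi,\psi)\in T$. Replacing $\phi(u_i)$ by $\phi(u_i)h$, with $h\in C_G(c_i')$, keeps $v$ and multiplies $\Delta$ by $[\hat h,\hat c_i']$. These elements generate $T$.
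\end{proof}

\noindent{\bf The class of an extension.}
An $L$-extension $\widetilde L$ with kernel $Z$ is a crossed module over $G$. As such it has a class $\omega\in H^3(G/L,Z)$ \cite[IV.5]{Br}, \cite{Lod}, which we describe in the form needed below.

Let $H$ be free, let $N_1$ be the normal closure of relators $n_j$, and let $\rho\colon H\to G$ map $N_1$ into $L$. Let $X$ be the presentation complex. Lifts of the $\rho(n_j)$ to $\widetilde L$ define a morphism from the free crossed module $\pi_2(X,X^1)$ to $\widetilde L$. Its restriction $\pi_2(X)\to Z$ is a cocycle representing the pull-back of $\omega$ to $H/N_1$. Changing the lifts changes it by an arbitrary coboundary. Since $\pi_2(X,X^1)/\pi_2(X)=N_1$, we have:
\begin{itemize}
\item[$(*)$] if the pull-back of $\omega$ vanishes, then $\rho|_{N_1}$ lifts to an $H$-equivariant homomorphism $N_1\to\widetilde L$.
\end{itemize}
If $M=K/L$ is abelian, we also write $\omega$ for the resulting homomorphism $\Lambda^3M\to H_3(G/L)\to Z$. The next lemma concerns the mapping class $p_t$ of Appendix A, which pushes the last handle along $t\in\pi_0$.

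\begin{lemma}\label{torus}
Let $K/L$ be abelian, and let $\psi=(\psi_0;a,b)$ with $a,b,\psi(t)\in K$. Then $\psi p_t\equiv\psi\bmod L$, and $\Delta(\psi p_t,\psi)=\omega(\psi(t)\wedge a\wedge b)^{\pm1}$ in every $L$-extension.
\end{lemma}
\begin{proof}
The congruence is clear, because $[a,b]\in L$. Let $c\in\widetilde L$ lift $[a,b]$. The normal closure of $\delta$ in $\Pi_0*\langle\delta\rangle$ is free on the $\Pi_0$-conjugates of $\delta$. So it has an equivariant homomorphism $\sigma$ to $\widetilde L$ with $\sigma(\delta)=c$. Then $\kappa_0(x)=\sigma(p_t(x)x^{-1})$ is a cocycle on $\Pi_0*\langle\delta\rangle$, with
\[
\kappa_0(w)=1,\qquad\kappa_0(\delta)={}^kc\,c^{-1}.
\]
Here $k\equiv\psi(t)\bmod L$ is the element by which $p_t$ conjugates $a$ and $b$. Let $\kappa$ agree with $\kappa_0$ on $\Pi_0$, and let $\kappa(\alpha),\kappa(\beta)$ lift $[k,a],[k,b]$. Then $\Delta=\kappa_0(\delta)^{-1}\kappa(\delta)$.

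The same expression defines an element of $\pi_2(X)$, where $X$ is the complex of $\langle k,a,b\mid[a,b],[k,a],[k,b]\rangle$, the $2$-skeleton of the $3$-torus. The module $\pi_2(X)$ is free over the domain $\ZZ[\ZZ^3]$, on the boundary of the $3$-cell. Both this boundary and our element have coefficient $\pm(k-1)$ on the cell $[a,b]$. So they agree up to sign.
\end{proof}

\section{Descent along a normal series}

Throughout this section $g'\ge1$, and $L\subset K$ are normal subgroups of $G$ with $M=K/L$ abelian.

\begin{prop}\label{descent}
Let $\phi\approx_K\psi$ be markings with $\psi(\pi_0)K=G$ and $\psi(\alpha),\psi(\beta)\in K$. Assume that $\phi(\beta)$ and $\psi(\beta)$ have the same image in $M$, and that it generates $M$ as a $G$-module. Then there is $f\in\sM$ such that $\phi f\equiv\psi\bmod L$ and $\Delta(\phi f,\psi)\in\omega(\Lambda^3M)$ in every $L$-extension.
\end{prop}
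\begin{proof}
Let $F(L)$ be free on the set $L$, and let $H=\pi_0*\langle b\rangle*F(L)$. Define $\rho\colon H\to G$ by $\psi$ on $\pi_0$, by $b\mapsto\phi(\beta)$, and tautologically on $F(L)$. It is onto. Let $R=\ker\rho$ and put
\begin{align*}
N&=\langle\langle b,F(L)\rangle\rangle,& D&=R\cap N,& E&=[R,N][H,D],\\
N_1&=[N,N]\langle\langle F(L)\rangle\rangle,& D_1&=R\cap N_1,& E_1&=[R,N_1][H,D_1].
\end{align*}
Then $\rho(N)=K$, $\rho(N_1)=L$ and $H/N_1=V\rtimes\pi_0$. Here $V=N/N_1$ is the free module $\ZZ\pi_0$, with $b$ corresponding to $1$.

Lift $\psi$ to a marking $\iota$ in $H$ which is the identity on $\pi_0$, with $\iota(\alpha)\in N$ and $\iota(\beta)\in bN_1$. Lift $\phi$ to a marking $\theta\equiv\iota\bmod N$ with $\theta(\beta)=b$. We call $\theta(w)\iota(w)^{-1}$ the \emph{error}. Since $N/E$ is a $K$-extension, the error lies in $E$.

We shall use two operations. Multiplying values $\theta(x)$, $x\in\sX$, by elements of $R$ does not change $\rho\theta$. Composing $\theta$ with an element of $\sM$ does not change the error. Our aim is to reach $\theta\equiv\iota\bmod N_1$, with error in $E_1$.

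\smallskip\noindent{\bf Step 1: the error can be put in $[H,D]E_1$.}
Modulo $[H,D]E_1$, the commutator is an $H$-invariant bimultiplicative pairing on $R\times N$ with central values, trivial on $R\times N_1$. As $N/N_1$ is generated by conjugates of $b$, the error is congruent to $[y,b]^{-1}$ for some $y\in R$. Replacing $\theta(\alpha)$ by $\theta(\alpha)y$ cancels it.

Choose $t\in\pi_0$ with $t\equiv y^{-1}\bmod N$, and compose $\theta$ with the slide $s_t$ of Appendix A. Then again $\theta\equiv\iota\bmod N$ and $\theta(\beta)=b$.

\smallskip\noindent{\bf Step 2: the error can be put in $E_1$.}
Modulo $[D,N]E_1$, the group $D$ becomes a module over $H/N=\pi_0$, and $[H,D]$ becomes its product with the augmentation ideal. Apply Lemma \ref{fox} to $\Pi_0$. Multiplying the $\theta(x)$, $x\in\sX_0$, by suitable elements of $D$ puts the error in $[D,N]E_1$.

Now $[D,N]\subset D_1$ is central modulo $E_1$. As in Step 1, the error is congruent modulo $E_1$ to $[y,b]^{-1}$, this time with $y\in D$. Replace $\theta(\alpha)$ by $\theta(\alpha)y$. We still have $\theta\equiv\iota\bmod N$ and $\theta(\beta)=b$.

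\smallskip\noindent{\bf Step 3: we can achieve $\theta\equiv\iota\bmod N_1$.}
Let $v_x\in V$ be the class of $\theta(x)\iota(x)^{-1}$. The error, $\theta(\delta)$ and $\iota(\delta)$ all lie in $N_1$, so $\sum_{x\in\sX_0}D_xv_x=0$. By Lemma \ref{fox}, $v_x=0$ for all $x\in\sX_0$. These $x$ have exponent sum zero in $w_0$, hence $\theta(w_0)\equiv\iota(w_0)\bmod[H,N_1]$. Since $E_1\subset[H,N_1]$, it follows that
\[
[\theta(\alpha),b]\equiv[\iota(\alpha),b]\mod[H,N_1].
\]
If we kill $F(L)$, the group $N_1/[H,N_1]$ becomes the group of coinvariants $(\Lambda^2V)_{\pi_0}$, and we obtain $v_\alpha\wedge1=0$ there. This group is generated by the $q\wedge1$, $q\in\pi_0$, with the sole relations $1\wedge1=0$ and $q\wedge1=-q^{-1}\wedge1$. So $v_\alpha$ is an integral combination of $1$ and of elements $q+q^{-1}$. By Lemma \ref{moves} (ii), applied in $H/N_1$, an element of $\sM$ makes $v_\alpha=0$ without changing the other $v_x$.

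\smallskip\noindent{\bf Step 4: conclusion.}
We now have $\rho\theta=\phi f\equiv\psi\bmod L$ for some $f\in\sM$. The group $\pi_0$ is free, and $V$ and $\Lambda^2V$ are free $\pi_0$-modules. The Hochschild--Serre spectral sequence therefore gives
\[
H_2(H/N_1)=(\Lambda^2V)_{\pi_0},\qquad H_3(H/N_1)=(\Lambda^3V)_{\pi_0},
\]
and the first group is free abelian. Given an $L$-extension $\widetilde L$, the class of $\widetilde L/\omega(\Lambda^3M)$ thus pulls back to zero on $H/N_1$. By $(*)$, $\rho$ lifts to an equivariant homomorphism $\sigma\colon N_1\to\widetilde L/\omega(\Lambda^3M)$. Any such $\sigma$ kills $E_1$. The cocycle $x\mapsto\sigma(\theta(x)\iota(x)^{-1})$ computes $\Delta(\phi f,\psi)$ modulo $\omega(\Lambda^3M)$, and it vanishes on $w$.
\end{proof}

To remove the term $\omega(\Lambda^3M)$ we need some linear algebra. For $m\in M$, let $S(m)$ be the subgroup of $M$ generated by $m$ and the elements $(q+q^{-1})m$, $q\in G$.

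\begin{lemma}\label{linear}
If $M$ is a simple $\FF_pG$-module, then $\Lambda^3M$ is generated by the elements $k\wedge a\wedge m$ with $k,m\in M$ and $a\in S(m)$.
\end{lemma}
\begin{proof}
Let $m\neq0$. We claim that the linear forms vanishing on $S(m)$ are the $\lambda(\cdot,m)$, where $\lambda$ is an invariant alternating form. These forms clearly vanish on $S(m)$. Conversely, let $u$ vanish on $S(m)$, and let $x\mapsto\bar x$ be the involution of $\FF_pG$ which inverts group elements. The form $u(\bar yxm)$ on $\FF_pG$ is invariant and alternating, and it vanishes when $xm=0$. So it descends to $M$, which proves the claim.

It suffices to show that, for $k,m\ne0$, either $S(k)+S(m)=M$ or $k\in S(m)$. If the sum is not $M$, then $\lambda(\cdot,k)=\lambda'(\cdot,m)$ for some non-zero, hence non-degenerate, invariant alternating forms. Every invariant alternating form is $\lambda(\cdot,e\,\cdot)$, with $e$ in the field $\FF$ of $\lambda$-self-adjoint elements of the finite field $\End_G(M)$. In particular $k\in\FF m$. Every element of $\FF$ is a sum of two squares, and $\lambda(m,e^2m)=\lambda(em,em)=0$. Hence $\lambda(k,\FF m)=0$, and $k\in S(m)$ by the claim.
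\end{proof}

\begin{prop}\label{step}
Let $M$ be an abelian chief factor of $G$. Let $\psi_0(\pi_0)=G$, and put $\psi_m=(\psi_0;1,m)$ for $m\in G$. If $\phi$ is generating and $\phi\approx_K\psi_1$, then $\phi f\approx_L\psi_1$ for some $f\in\sM$.
\end{prop}
\begin{proof}
We first arrange that $\phi(\beta)\notin L$. If both $\phi(\alpha)$ and $\phi(\beta)$ lie in $L$, there is $t\in\pi_0$ with $\phi(t)\in K\setminus L$. Then $\phi s_t(\alpha)\notin L$, and $\phi s_t\approx_K\psi_1s_t\approx_K\psi_1$ by Lemma \ref{moves} (i) and \eqref{triv}. If $\phi(\alpha)\notin L$ and $\phi(\beta)\in L$, we apply the twist $\beta\mapsto\beta\alpha$, which fixes $\psi_1$.

Put $m=\phi(\beta)$, so that $\phi\approx_K\psi_m$. Work in a versal $L$-extension, with kernel $Z$. By Proposition \ref{descent} we may assume that $\phi\equiv\psi_m\bmod L$ and $\Delta(\phi,\psi_m)\in\omega(\Lambda^3M)$.

For a marking $\psi$, consider the elements $\Delta(\psi f,\psi)$, where $f\in\sM$ and $\psi f\equiv\psi\bmod L$. By \eqref{add} they form a subgroup of $Z$, which depends only on the equivalence class of $\psi$. Let $Z_1$ be this subgroup for the class of $\psi_1$. By Lemma \ref{moves}, this class contains all the $\psi_{m'}$. It also contains, for all $m'\in M$ and $a\in S(m')$, a marking congruent to $(\psi_0;a,m')$ modulo $L$. Since $\psi_0(\pi_0)=G$, Lemmas \ref{torus} and \ref{linear} give $\omega(\Lambda^3M)\subset Z_1$.

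Hence $\Delta(\phi,\psi_m)=\Delta(\psi_mf,\psi_m)$ for some $f$, and so $\phi\approx_L\psi_mf$. As $\psi_mf$ is equivalent to $\psi_1$, we are done.
\end{proof}

\section{The injectivity and the image of $\hat\e$ when $G$ is solvable}

\begin{theo}\label{main}
Let $G$ be a finite solvable group generated by $r\ge1$ elements, and let $e$ be admissible of degree $d\ge0$.
\begin{itemize}
\item[(i)] If $g'>g_{\min}(e)$, the systems $v\in HS(G;g',d)$ with $\e(v)=e$ form exactly one class for $\sim$. In particular, for all $g'\ge0$ and $v,v'\in HS(G;g',d)$, we have $\e(v)=\e(v')$ if and only if $v^+\sim v'^+$.
\item[(ii)] $g_{\min}(e)\le r$.
\item[(iii)] For $g'\ge r+1$, the map $\hat\e$ is a bijection from the topological types with given $(g',d)$ to the $\Aut(G)$-orbits of admissible elements of degree $d$.
\end{itemize}
\end{theo}

To prove (i), choose $v_0$ of genus $g'-1$ with $\e(v_0)=e$. By Lemma \ref{start}, we may extend $v$ and $v_0^+$ to markings $\phi\approx_G(\psi_0;1,1)$. Apply Proposition \ref{step} along a chief series of $G$. We arrive at $\phi f=(\psi_0;1,1)$, so $v\sim v_0^+$.

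Part (iii) follows from (i) and (ii). We shall deduce (ii) from the next proposition. It is proved by counting lifts, as in Gasch\"utz's lemma \cite{Ga} and in Segal's work on commutators \cite{Se}. The borderline case requires a special case of a theorem of Dade \cite{Da}, of which we include a proof.

\begin{lemma}\label{dade}
Let a finite group $Y$ act on an extraspecial $p$-group $J$, trivially on its centre. Assume that $Y$ has a normal elementary abelian $\ell$-subgroup $T$, $\ell\ne p$, with no non-zero fixed vector in $M=J/Z(J)$. Then every faithful irreducible representation $V$ of $J$ extends to $J\rtimes Y$.
\end{lemma}
\begin{proof}
The symplectic space $M$ is the orthogonal sum of the fixed spaces of the hyperplanes of $T$. Accordingly $V$ is a tensor product, whose factors are permuted by $Y$. By tensor induction we may assume that $T=\langle t\rangle$ has order $\ell$. The obstruction in $H^2(Y,\mathbb C^*)$ has order dividing $\dim V$. So it suffices to show that it vanishes on a Sylow $p$-subgroup $P$.

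Lift $P$ to a finite $p$-group $\widetilde P$ acting on $V$, an extension of $P$ by scalars. Let $T$ act with determinant $1$; then $T\rtimes\widetilde P$ acts. Put $P_0=C_{\widetilde P}(T)$. For $y\in P_0$, the element $ty$ acts monomially on a basis of $\End V$ indexed by $M$, and it fixes only $0\in M$. Hence $|\tr(ty)|^2=1$.

Write $\tr(ty)=\sum c_\eta\eta(y)$, over the irreducible characters $\eta$ of $P_0$, with $c_\eta\in\ZZ[e^{2\pi i/\ell}]$. Then $\sum|c_\eta|^2=1$, and the same holds for all Galois conjugates. So just one $c_\eta$ is non-zero, and this $\eta$ is linear. Replacing $t$ by another generator of $T$ only conjugates the $c_\eta$, so $\eta$ is $\widetilde P$-invariant. As $\widetilde P/P_0$ is cyclic, $\eta$ extends to $\widetilde P$. Twisting by its inverse gives a representation of $P$.
\end{proof}

\begin{prop}\label{exist}
Let $X$ be a finite solvable group generated by $r$ elements, and let $c\in[X,X]$. Take $d=0$ and $g'=r$. Then there is an epimorphism $\phi\colon\pi\to X$ with $\phi(w)=c$.
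\end{prop}
\begin{proof}
We show that for each term $K$ of a chief series there is $\phi$ with $\phi(\pi)K=X$ and $\phi(w)\equiv c\bmod[X,K]$. This is trivial for $K=X$. Assume it for $K$, and let $M=K/L$ be the next factor, of characteristic $p$. After dividing by $[X,L]$, we may suppose that $L$ is central.

Multiply the values of $\phi$ on the $2r$ generators by elements of $K$. For the resulting $\phi'$, the element $\phi'(w)$ depends only on the class of the multipliers in $M^{2r}$. Call this class a \emph{solution} if $\phi'(w)=c$, and let $\sN$ be the number of solutions. If $\phi'$ does not map onto $X/L$, its image is a complement of $M$, and this complement determines the class. So it suffices that $\sN$ exceed the number $\nu$ of complements.

Since $X$ has $r$ generators, $\nu<|M|^r$. Moreover $\nu$ is $0$ or $|Z^1(X/K,M)|$, which is a power of $q=|\End_X(M)|$. Hence $\nu\le|M|^r/q$.

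\smallskip\noindent{\bf Case 1: $K$ is abelian.}
By Lemma \ref{fox}, $\phi'(w)\phi(w)^{-1}$ defines a surjective homomorphism $M^{2r}\to[X,K]$. We have $[X,K]=\sum(x_i-1)K$ for generators $x_1,\dots,x_r$ of $X$, so $|[X,K]|\le|M|^r$. Thus $\sN\ge|M|^r>\nu$.

\smallskip\noindent{\bf Case 2: $K'=[K,K]$ is non-trivial.}
Then $K'$ is a quotient of $(\Lambda^2M)_X$. So $M$ is a non-trivial module, $M\cong M^*$ and $|K'|\le q$. Put $K_0=[X,K]$, $Z=K_0\cap L$ and $U=C_X(M)$. Then $K_0/Z=M$, $[X,K_0]=K_0$ and $K_0'=K'$. A minimal normal subgroup of $X/U$ has order prime to $p$, and fixes no non-zero vector of $M$. So the homology and cohomology of $X/U$ with coefficients in $M$ vanish.

Sending a character $\lambda$ of $Z$ to $y\mapsto\lambda([y,\cdot\,])$ defines a homomorphism
\begin{equation}\label{inj}
\Hom(Z,\mathbb C^*)\longrightarrow\Hom_X(U,M^*)=H^1(X,M^*).
\end{equation}
It is injective. Indeed, if $\lambda$ is in the kernel, then $K_0/\ker\lambda$ is an $X/U$-module without coinvariants, and $H_1(X/U,M)=0$ forces $Z=\ker\lambda$. It follows that $|Z|\le|M|^{r-1}$.

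Choose the multipliers uniformly at random in $K_0$. Then
\[
\sN=\frac{|M|^{2r}}{|K_0|}\sum_\vartheta\vartheta(1)\,\mathbb E\,\vartheta(\phi'(w)c^{-1}),
\]
where $\vartheta$ runs over the irreducible characters of $K_0$. Non-trivial linear characters contribute $0$, by Lemma \ref{fox} applied in $X/K'$.

The non-linear characters correspond bijectively to the $\lambda$ which are non-trivial on $K'$. They are $X$-invariant, of degree $n=|M|^{1/2}$. Let $\varrho$ be a unitary representation affording one of them. Choose unitary matrices $A_j,B_j$ inducing the actions of $\phi(\alpha_j),\phi(\beta_j)$ on $\varrho(K_0)$, and let $W=\prod[A_j,B_j]$. By Schur orthogonality, the mean of $[\varrho(k)A_j,\varrho(k')B_j]$ over $k,k'\in K_0$ is the scalar $n^{-2}$. So this character contributes $|M|^{1-r}\epsilon_\lambda$ to the sum, where
\[
\epsilon_\lambda=\tfrac1n\tr\bigl(W^{-1}\varrho(\phi(w)c^{-1})\bigr),\qquad|\epsilon_\lambda|\le1 .
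\]
There are $|Z|(1-1/|K'|)$ such $\lambda$. Therefore
\[
\sN=\frac{|M|^{2r-1}}{|Z|}+\frac{|M|^r}{|Z|}\sum_\lambda\epsilon_\lambda\ \ge\ \frac{|M|^r}{|K'|}\ \ge\ \nu .
\]
In particular there are solutions, and we may assume from the start that $\phi(w)=c$.

Suppose that no solution maps onto $X/L$. Then equality holds throughout, so \eqref{inj} is bijective and all $\epsilon_\lambda=-1$. Let $Y=\phi(\pi)L$. Let $\lambda$ correspond to the map $U\to U/(U\cap Y)\cong M\cong M^*$. It has order $p$ and is non-trivial on $K'$. So $J=K_0/\ker\lambda$ is extraspecial, and $Y/(U\cap Y)\cong X/U$ acts faithfully on it. By Lemma \ref{dade} we can take the $A_j,B_j$ from a representation of $J\rtimes X/U$, and then $W$ is the image of $c$. Now $\epsilon_\lambda=-1$ means that $W=-1$. Thus $c$ acts trivially on $J$, so $c$ is trivial in $X/U$ and $W=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
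Write $e=\hat c_1\cdots\hat c_d\,c$ with $c\in[G_\Gamma,G_\Gamma]$. Let $X_0\subset G_\Gamma$ be generated by lifts of $r$ generators of $G$. It has the same commutator subgroup as $G_\Gamma$, and this subgroup is finite by Schur's theorem. It therefore embeds in the quotient $X$ of $X_0$ by a torsion-free subgroup of finite index in $X_0\cap K_\Gamma$. Proposition \ref{exist}, applied to $X$, gives generators $a_1,b_1,\dots,a_r,b_r$ of $G$ with $\prod[\hat a_j,\hat b_j]=c$. Together with the $c_i$, they form a system with invariant $e$.
\end{proof}

\begin{cor}
Let $G$ be solvable with $r$ generators, and let $g'\ge\max(r+1,3)$. The irreducible components of $M_g(G)$ whose general member has quotient genus $g'$ correspond bijectively to the $\Aut(G)$-orbits of admissible elements whose Nielsen function satisfies the Hurwitz formula for $g$ and $g'$.
\end{cor}
\begin{proof}
The locus of a topological type is irreducible, of dimension $3g'-3+d>3$. By \cite[Lemma 4.1]{MSSV}, recalled in \cite[Appendix B]{CLP15}, the general curve in a locus of dimension greater than $3$ has no further automorphisms. So such a locus is not contained in the locus of any other type. Now apply Theorem \ref{main} (iii).
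\end{proof}

\section{The injectivity of $\hat\e$ when $G$ is metacyclic}

\begin{theo}\label{meta}
Let $G$ be a finite metacyclic group, $g'\ge1$ and $d\ge0$. If $v,v'\in HS(G;g',d)$ and $\e(v)=\e(v')$, then $v\sim v'$. In particular $\hat\e$ is injective.
\end{theo}

\begin{lemma}\label{cyc}
Let $K=\langle m\rangle$ be normal in $G$, and let $\phi=(\phi_0;a,b)$ be generating, with $a,b\in K$. Then $\phi$ is equivalent to $(\phi_0;1,m)$, and $\phi\approx_K(\phi_0;1,m)$.
\end{lemma}
\begin{proof}
The twists of the last handle act on $K^2$ through $SL_2(\ZZ)$, so we may assume that $b=1$. Then $K=(\phi(\pi_0)\cap K)\langle a\rangle$. As $K$ is cyclic, $\phi(t)a$ generates $K$ for some $t\in\pi_0$. Apply $s_t$, and then $SL_2(\ZZ)$ again.

Every $K$-extension is abelian, with trivial $K$-action. So a cocycle supported on $\alpha,\beta$ vanishes on $\delta$, which gives the second claim.
\end{proof}

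By Lemma \ref{start}, it suffices to prove that generating markings $\phi\approx_G\psi$ are equivalent. We use induction on $|G|$. Let $A\unlhd G$ be cyclic, with $Q=G/A$ cyclic of order $o$; take $A=1$ if $G$ is cyclic. Write $c_i=\psi(\gamma_i)$.

By Lemma \ref{cyc}, applied in $Q$, we may assume that $\phi(\beta)$ and $\psi(\beta)$ map to the same generator of $Q$. Since $\Lambda^3Q=0$, Proposition \ref{descent} for the pair $A\subset G$ lets us assume that $\phi\approx_A\psi$. This settles the case of cyclic $G$, which we now exclude.

\medskip\noindent{\bf Case 1: $g'\ge2$, or the $c_i$ generate $Q$.}
After exchanging two handles if necessary, $\psi(\pi_0)$ maps onto $Q$. Twists and a slide, applied to both markings, then put their last handles in $A$. By Lemma \ref{cyc} we can make both last handles equal to $(1,m)$, with $A=\langle m\rangle$, keeping $\phi\approx_A\psi$. Proposition \ref{descent} for the pair $1\subset A$ concludes.

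\medskip
From now on $g'=1$, and the $c_i$ do not generate $Q$. As $G$ is supersolvable, it has a normal Sylow subgroup $P\ne1$, for some prime $p$. Let $n=[G:P]$ and $A_p=A\cap P$. The $n$-th power of a Dehn twist changes no marking modulo $P$. We write $A_p$ additively, and let $x\in G$ act on it by the integer $\chi(x)$. Put $\chi_i=\chi(c_i)$.

If $A_p$ is trivial, or if $\chi\equiv1\bmod p$, then $G=P\times G_1$. Suitable powers of a Dehn twist act as that twist on the markings in one factor, and trivially on those in the other. So we are done by induction, unless $G=P$. Thus we may assume that $A_p$ is non-trivial, and that either $G=P$ or $\chi\not\equiv1\bmod p$. By induction, applied to $G/A_p$, we may also assume that $\phi\equiv\psi\bmod A_p$.

Call $f\in\sM$ \emph{adapted} if $\psi f(\alpha)$ generates $Q$ and $\psi f(\beta)\in A$. We may suppose that the identity is adapted. Write $c_i\equiv\psi(\alpha)^{j_i}\bmod A$, and let $\gamma_i'$ be the conjugate of $\gamma_i$ defined in Appendix A. By that appendix, there are adapted elements fixing $\alpha$ and sending $\beta$ to
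\[
\beta,\qquad\beta\alpha^o,\qquad f_i(\beta)=\alpha^{-1}\gamma_i'\alpha\beta\alpha^{-j_i}\quad(1\le i\le d).
\]
These words normally generate $\ker(\pi\to Q)$. Call an element of $A$ a \emph{unit} if its $p$-component generates $A_p$. We conclude:
\begin{itemize}
\item[$(**)$] for each generating marking $\theta\equiv\psi\bmod A$, there is an adapted $f$ such that $\theta f(\beta)$ is a unit.
\end{itemize}

We also use the twists $\xi_i$ of \eqref{xi}. Let $\theta=(\theta_0;a,b)$, with $b\in A$ having $p$-component $b_p$. For $k\ge1$, the move $\xi_i^k$ keeps $b$ and the $\theta(u_j)$, $j\ne i$. It multiplies $a$ by $c_i^k$ modulo $A$. It multiplies $\theta(u_i)$ by an element of $A$ whose $p$-component is
\begin{equation}\label{shift}
\chi(c_{i+1}\cdots c_d)\,\chi(a)\,(\chi_i+\dots+\chi_i^k)\,b_p .
\end{equation}
By \eqref{xi}, it changes nothing modulo $P$ if $n\mid k$.

\medskip\noindent{\bf Case 2: $\chi_i\equiv1\bmod p$ for all $i$.}
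Write $\phi=(\phi_0;a,b)$ and $\psi=(\psi_0;a',b')$. By $(**)$ we may assume that $b$ is a unit. There are two possibilities.
\begin{itemize}
\item[(a)] $G=P$. Then the $c_i$ are $p$-th powers modulo $A$. If $p=2$, we may take $\chi_i\equiv1\bmod4$.
\item[(b)] $\chi(a)\not\equiv1\bmod p$. Then $p$ is odd.
\end{itemize}
In both, as $k$ runs over the multiples of $n$, the sum $\chi_i+\dots+\chi_i^k$ takes every value modulo $|A_p|$. It is congruent to $k$ modulo $p$.

The $n$-th powers of the twists of the handle induce the whole of $SL_2$ on pairs in the $p$-part of $Q$. So we can \emph{rescale}: we can replace the $p$-component of the image of $a$ in $Q$ by any other generator, keeping $b\in A$. This changes neither $\phi_0$, nor $[a,b]$, nor $\langle a,b\rangle$, nor $\phi$ modulo $P$. In (a), $b$ remains a unit because $\langle a,b\rangle=G$ is not cyclic. In (b), $\chi(a)$ and $b_p$ are unchanged modulo $p$.

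For each $i$ in turn, apply $\xi_i^k$, with $k$ a multiple of $n$ chosen by \eqref{shift} so as to achieve $\phi(u_i)=\psi(u_i)$. In (a), the new $a$ still generates $Q$. In (b), the required residue of $k$ modulo $p$ is not affected by rescaling. As $p>2$, we can therefore rescale beforehand so that the new $a$ generates $Q$.

At the end $\phi_0=\psi_0$. After one more rescaling, $a\equiv a'\bmod A_p$, and a power of $\alpha\mapsto\alpha\beta^n$ gives $a=a'$. Since $\phi\approx_G\psi$, the pairs $(a,b)$ and $(a,b')$ have the same commutator in every central extension of $G$, or of a quotient of $G$. In (b) this gives $b=b'$, because $b^{-1}b'\in A_p$.

In (a) we have $A=\langle b\rangle$. Write $aba^{-1}=b^s$ with $s>1$, and $b'=b^j$. Let $B=\langle a^o,(ab)^o\rangle$. It is a proper subgroup of $A$, since $G$ is not cyclic. Its index $m$ in $A$ divides $(s^o-1)/(s-1)$. Hence
\[
\langle\,\tilde a,\tilde b\mid\tilde a^o=\tilde b^{m(s-1)}=1,\ \tilde a\tilde b\tilde a^{-1}=\tilde b^s\,\rangle
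\]
is a central extension of $G/B$, in which $\tilde b$ has order $m(s-1)$. There $[\tilde a,\tilde b^j]=\tilde b^{j(s-1)}$. So $j\equiv1\bmod m$, that is, $b'\in bB$.

While the second entry of the handle generates $A$, the twist $\alpha\mapsto\alpha\beta$ moves the first entry freely in $aA$. The twist $\beta\mapsto\beta\alpha^o$ multiplies the second entry by the $o$-th power of the first. So we can multiply $b$ by any element of $B$, and then restore $a$. Thus we reach $\psi$.

\medskip\noindent{\bf Case 3: $\chi_l\not\equiv1\bmod p$ for some $l$.}
Let $\Theta$ be the set of markings $\theta\equiv\psi\bmod A_p$ with $\theta(w)=\psi(w)$. In Lemma \ref{fox}, the coefficient $D_{u_l}$ acts invertibly on $A_p$. So $\Theta$ is an affine space over $\ZZ/|A_p|$, whose free coordinates are the $v_x$ with $x\ne u_l$. For adapted $f$, the $p$-component $\ell_f(\theta)$ of $\theta f(\beta)$ is a surjective affine function on $\Theta$.

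\emph{Each level set of $\ell_f$ over a unit lies in one equivalence class.} To see this, we may assume that $f$ is the identity. For $i\ne l$, the commutator $\eta=[\xi_i,\xi_l]$ keeps $\theta(\beta)$ and keeps $\theta$ modulo $A$. Among the $\theta(u_j)$ it changes only $\theta(u_i)$ and $\theta(u_l)$, by factors depending only on these preserved data. By \eqref{shift}, the factor for $u_i$ is $1-\chi_l$ times a unit, hence a unit. The factor by which $\theta(\alpha)$ changes lies in $A$, and depends only on the same data and on the $\theta(u_j)$. Consequently $\eta^{n^2}$ changes nothing modulo $A_p$, and its powers adjust $v_{u_i}$ at will. Finally, the powers of $\alpha\mapsto\alpha\beta^n$ adjust $v_\alpha$.

The linear part of $\ell_{\rm id}$ is $v_\beta$. In $\ell_{f_l}$, the coefficient of $v_\alpha$ is
\[
\frac{1-\chi_l}{s(s-1)},\qquad s=\chi(\psi(\alpha)),
\]
which is invertible. So these two functions are independent modulo $p$, and any $\ell_f$ is independent of one of them. Level sets of independent functions meet. Hence all the level sets over units lie in one equivalence class. By $(**)$, it contains $\phi$ and $\psi$. This proves Theorem \ref{meta}. \qed

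\section{Appendix A: Handle slides and twists}

The group $\sM$ contains the twists $\alpha\mapsto\alpha\beta$ and $\beta\mapsto\beta\alpha$. It also contains the twist $\tau$, which conjugates $\alpha$ and $\beta$ by $\delta$. All three fix $\Pi_0$.

Remove a disc, with boundary loop $y$, from the surface corresponding to $\Pi_0$. Pushing this hole around a loop, as in the Birman exact sequence \cite{FM}, gives for each $t\in\pi_0$ an automorphism $P_t$ of $\Pi_0*\langle y\rangle$. It fixes $w_0y$ and the $z_i$, and it induces the identity modulo $\langle\langle y\rangle\rangle$. Moreover $P_t(y)=hyh^{-1}$, with $h\in\pi_0*\langle y\rangle$ and $h\equiv t\bmod\langle\langle y\rangle\rangle$. We extend $P_t$ to an element of $\sM$ in two ways.
\begin{itemize}
\item The \emph{slide} $s_t$: put $y=\mu:=\alpha\beta\alpha^{-1}$, and send $\alpha\mapsto h\alpha$, $\beta\mapsto\beta$.
\item The \emph{handle push} $p_t$: put $y=\delta$, and conjugate $\alpha,\beta$ by $h$.
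\end{itemize}

\begin{lemma}\label{moves}
Let $\theta=(\theta_0;a,b)$ be a marking in any group.
\begin{itemize}
\item[(i)] If $b=1$, then $\theta s_t=(\theta_0;\theta(t)a,1)$. Hence the markings $(\theta_0;1,m)$, $m\in\theta(\pi_0)$, are all equivalent.
\item[(ii)] Let $a,b$ lie in an abelian normal subgroup, written additively. Then $\theta$ is equivalent to $(\theta_0;a',b)$ whenever $a'-a$ is an integral combination of $b$ and of elements $(q+q^{-1})b$, $q\in\theta(\pi_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) follows from the definition, since twists exchange $(m,1)$ and $(1,m)$.

(ii) The twist $\alpha\mapsto\alpha\beta$ adds $b$ to $a$. Let $q=\theta(t)$ and $\theta'=\theta s_t$. Then $\theta'(\alpha)$ acts on the abelian subgroup as $q$, and $\theta'(\delta)=(q-1)b$. So $\theta'\tau$ agrees with $\theta'$ on $\Pi_0$, $\mu$ and $\beta$, while its value on $\alpha$ is multiplied on the left by $-(q-1)^2b$. Now $s_t$ preserves $\langle\Pi_0,\mu\rangle$, and $s_t^{-1}(\alpha)=h'\alpha$ with $h'$ in this subgroup and $\theta'(h')=\theta(h)^{-1}$. It follows that
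\[
\theta s_t\tau s_t^{-1}=(\theta_0;\ a+(2-q-q^{-1})b,\ b).\qedhere
\]
\end{proof}

Finally let $g'=1$. We need two $\xi$-twists from \cite[Appendix A]{CLP15}. Put
\[
h_i=\gamma_{i+1}\cdots\gamma_d,\qquad\gamma_i'=h_i^{-1}\gamma_ih_i,\qquad\zeta_i=\gamma_i'\mu .
\]
The first twist, $\xi_i$, fixes $\beta$ and the $u_j$, $j\ne i$. Its powers are given by
\begin{equation}\label{xi}
\xi_i^k(\alpha)=\zeta_i^k\alpha\beta^{-k},\qquad\xi_i^k(u_i)=h_i\zeta_i^k(\gamma_i')^{-k}h_i^{-1}u_i .
\end{equation}
The second fixes $\alpha$, sends $\beta$ to $\alpha^{-1}\gamma_i'\alpha\beta$, and conjugates $\gamma_i'$ by $\gamma_i'\delta\alpha^{-1}$. Both preserve $\gamma_i'\delta$, and hence $w$.

\section{Appendix B: Distinct types with the same invariant}

Let $p\equiv1\bmod3$ be a prime, and let $\zeta\in(\ZZ/p^2)^*$ have order $3$. The first example uses the fact that determinants in Prym representations are roots of unity, cf.\ \cite{Loo}.

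\begin{prop}
For each $r\ge2$ there is a group $G=(\ZZ/p^2)^{2r-2}\rtimes\ZZ/3$, generated by $r$ elements, which has at least $(p-1)/6$ topological types with $g'=r$ and the same value of $\hat\e$.
\end{prop}
\begin{proof}
Let $A$ have basis $x_1,y_1,\dots,x_{r-1},y_{r-1}$ over $\ZZ/p^2$. Let a generator $t$ of $\ZZ/3$ act by $\zeta$ on the $x_i$ and by $\zeta^{-1}$ on the $y_i$. Choose $c_1,\dots,c_d\in pA$, so that the non-trivial conjugacy classes in $pA$ occur with distinct positive multiplicities, and every element occurs a multiple of $p$ times. For $0<\lambda<p$ put
\[
v_\lambda=(c_1,\dots,c_d;\ t,1,\ x_1^\lambda y_1,1,\ x_2y_2,1,\ \dots,\ x_{r-1}y_{r-1},1).
\]
These are generating systems, with the same $\e$.

Suppose that $\varphi(v_\lambda)\sim v_{\lambda'}$, with $\varphi\in\Aut(G)$. Then $\varphi$ preserves every conjugacy class in $pA$. As $pA$ is not a union of three proper subspaces, $\varphi$ acts on $pA\cong A/pA$ as a power of $t$. So $\varphi$ is inner on $G/pA$. Modulo $pA$, the two systems therefore differ by an orientation-preserving automorphism $f$ of the closed surface group of genus $r$. This $f$ preserves the character $\chi$ given by the quotient $\ZZ/3$.

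The cohomology of the surface with coefficients in $\ZZ[e^{2\pi i/3}]$, twisted by $\chi$, has only $3$-torsion. The determinant of $f$ on $H^1$ modulo torsion is a unit, hence a sixth root of unity. Reducing at a prime over $p$, we see that the same holds for the determinant on $H^1(\FF_p(\chi))$, a space of dimension $2r-2$.

The $x$-coordinates of $v_\lambda$ span a subspace $X_+\subset H^1(\FF_p(\chi))$, and the $y$-coordinates span $X_-\subset H^1(\FF_p(\chi^{-1}))$. Both have dimension $r-1$, and both are pulled back from the same free quotient. So each is the annihilator of the other under the cup product. Now $f$ has determinant $\lambda'/\lambda$ on $X_+$, and determinant $1$ on $X_-=(H^1(\FF_p(\chi))/X_+)^*$. Hence $(\lambda'/\lambda)^6\equiv1\bmod p$.
\end{proof}

The bound in Theorem \ref{main} (ii) is optimal as well. A free action of $(\ZZ/p)^r$ with trivial invariant gives an isotropic subspace of dimension $r$ in $H^1(C',\FF_p)$, so it has $g'\ge r$.

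\begin{prop}
The group $G=\langle x,t\mid x^{p^2}=t^3=1,\ txt^{-1}=x^\zeta\rangle$ has at least $(p-1)/36$ topological types with $g'=0$, $d=5$ and the same value of $\hat\e$.
\end{prop}
\begin{proof}
The systems $v_\lambda=(x^p,x^{-p},t,x^\lambda t,(tx^\lambda t)^{-1})$, for $0<\lambda<p$, have the same Nielsen function. The Sylow subgroups of $G$ are cyclic, so $H_2(G)=0$, and the $v_\lambda$ have the same $\e$.

An automorphism which preserves their Nielsen function acts on $G/\langle x^p\rangle$, up to conjugation, by $t\mapsto t$, $x\mapsto x^k$ with $k^6\equiv1\bmod p$. Modulo $\langle x^p\rangle$ only three branch points remain, and the mapping class group of the sphere with three points has order $6$. So one topological type contains at most $36$ of the $v_\lambda$.
\end{proof}

\begin{rem}
Solvability cannot be dropped from Theorem \ref{main} (iii), or from the first assertion of (i). By \cite{FL}, the closed surface group of any genus $g'\ge2$ has a finite simple quotient $G$ with characteristic kernel. This kernel contains no non-separating simple loop, so the cover has no trivial handle.

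On the other hand, $G$ has two generators, and every element of its covering group is a product of two commutators \cite{LOST}. So the same invariant occurs in genus $4$. For $g'\ge5$, adding trivial handles gives a second topological type with this invariant.
\end{rem}

\begin{thebibliography}{MSSV}

\bibitem[Br]{Br} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[Ca]{Ca} F. Catanese, \emph{Topological methods in moduli theory}, Bull. Math. Sci. 5 (2015); arXiv:1411.3235.

\bibitem[CLP11]{CLP11} F. Catanese, M. L\"onne, F. Perroni, \emph{Irreducibility of the space of dihedral covers of the projective line of a given numerical type}, Rend. Lincei Mat. Appl. 22 (2011).

\bibitem[CLP15]{CLP15} F. Catanese, M. L\"onne, F. Perroni, \emph{The irreducible components of the moduli space of dihedral covers of algebraic curves}, Groups Geom. Dyn. 9 (2015), 1185--1229; arXiv:1206.5498.

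\bibitem[CLP16]{CLP16} F. Catanese, M. L\"onne, F. Perroni, \emph{Genus stabilization for the components of moduli spaces of curves with symmetries}, Algebr. Geom. 3 (2016), 23--49.

\bibitem[Da]{Da} E.~C. Dade, \emph{Characters of groups with normal extra special subgroups}, Math. Z. 152 (1976).

\bibitem[DT]{DT} N. Dunfield, W. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006), 457--521.

\bibitem[Du]{Du} M.~J. Dunwoody, \emph{Nielsen transformations}, in: Computational problems in abstract algebra, Pergamon, 1970.

\bibitem[Ed]{Ed} A.~L. Edmonds, \emph{Surface symmetry I, II}, Michigan Math. J. 29 (1982), 171--183, and 30 (1983), 143--154.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FL]{FL} L. Funar, P. Lochak, \emph{Profinite completions of Burnside-type quotients of surface groups}, Comm. Math. Phys. 360 (2018); arXiv:1702.07866.

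\bibitem[Ga]{Ga} W. Gasch\"utz, \emph{Zu einem von B.~H. und H. Neumann gestellten Problem}, Math. Nachr. 14 (1955).

\bibitem[GLLM]{GLLM} F. Grunewald, M. Larsen, A. Lubotzky, J. Malestein, \emph{Arithmetic quotients of the mapping class group}, Geom. Funct. Anal. 25 (2015).

\bibitem[LOST]{LOST} M. Liebeck, E. O'Brien, A. Shalev, P.~H. Tiep, \emph{Commutators in finite quasisimple groups}, Bull. London Math. Soc. 43 (2011).

\bibitem[Li]{Li} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. 32 (1985).

\bibitem[Lod]{Lod} J.-L. Loday, \emph{Cohomologie et groupe de Steinberg relatifs}, J. Algebra 54 (1978).

\bibitem[Loo]{Loo} E. Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997).

\bibitem[MSSV]{MSSV} K. Magaard, T. Shaska, S. Shpectorov, H. V\"olklein, \emph{The locus of curves with prescribed automorphism group}, RIMS K\^oky\^uroku 1267 (2002).

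\bibitem[Sa]{Sa} E. Samperton, \emph{Schur-type invariants of branched $G$-covers of surfaces}, arXiv:1709.03182.

\bibitem[Se]{Se} D. Segal, \emph{Closed subgroups of profinite groups}, Proc. London Math. Soc. 81 (2000).

\bibitem[We]{We} S. Weigl, \emph{Irreducible components of the space of curves with split metacyclic symmetry}, thesis, Universit\"at Bayreuth, 2016.

\end{thebibliography}

\end{document}
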